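\documentclass[11pt]{amsart}

\usepackage{amssymb,latexsym,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{codinglemma}[theorem]{Coding Lemma}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\low}{low}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\GG}{\mathbb G}
\newcommand{\g}{\mathfrak g}
\newcommand{\K}{\mathcal K}
\newcommand{\I}{\mathcal I}

\begin{document}

\title{Borel and co-analytic connected subgroups of Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every connected analytic subgroup of $\R^n$ is a linear
subspace, whereas under $V=L$ the plane has a proper dense connected
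subgroup which is $\Pi^1_1$. We also show that the connected Borel
subgroups of a Lie group are all closed exactly when the group contains
no two-dimensional torus.
\end{abstract}

\maketitle

\section{Introduction}

Let $\GG$ be a second countable real Lie group. A subgroup of $\GG$ is
\emph{integral} if it is generated by $\exp(\mathfrak h)$ for some Lie
subalgebra $\mathfrak h$. By Yamabe's theorem \cite{yamabe}, the integral
subgroups are exactly the path-connected ones. In $\R^n$ they are the
linear subspaces. The word \emph{analytic} will always mean
$\mathbf\Sigma^1_1$.

Connectedness is not enough in Yamabe's theorem. Jones \cite{jones}
constructed in 1942 a discontinuous additive function $\R\to\R$ whose
graph is a connected subgroup of the plane; see also Thomas
\cite{thomas}. These examples come from transfinite induction, and leave
the problem of whether a connected subgroup of $\R^n$ which is not a
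subspace can be Borel. As we recall it, the negative answer was
conjectured by M.-P. and P. Malliavin, Le Gac proved it for
$G_{\delta\sigma}$ subgroups, and Banakh raised the question again on
MathOverflow. We have not been able to check these attributions against
the originals.

We solve this problem, and find the least projective level at which such
a group can appear:

\begin{theorem}\label{main}
(a) Every connected analytic subgroup of $\R^n$ is a linear subspace.

(b) If $V=L$, then there is a discontinuous additive function $\R\to\R$
whose graph is connected and $\Pi^1_1$.
\end{theorem}

Some hypothesis beyond ZFC is needed in (b), see Proposition \ref{cov}.
In other Lie groups there can be Borel examples, and we determine
exactly when:

\begin{theorem}\label{lie}
(a) If $\GG$ contains no two-dimensional torus, then every connected
analytic subgroup of $\GG$ is closed.

(b) The torus $\T^2$ has a dense connected Borel subgroup which contains
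no arc, and indeed no continuum with more than one point.
\end{theorem}

The closest work we know to the two parts (a) concerns sumsets. Banakh,
Jab\l o\'nska and Jab\l o\'nski \cite{bjj} proved that the $n$-fold sum
of a continuum in $\R^n$ has interior unless the continuum lies in an
affine hyperplane. Wu \cite{wu} treated sums of two connected plane sets
of which one is compact. But a connected Borel set need not contain any
non-trivial continuum. We get around this by finding continua in the
closures of suitable pieces of the set, and returning to the set itself
by Baire category.

The two parts (b) rest on the idea with which Fischer and T\"ornquist
\cite{ft} obtained a $\Pi^1_1$ maximal orthogonal family of measures in
$L$: the freedom left in the choice of an object is used to write into
it the reason why it was chosen. In \cite{ft} a measure is moved within
its measure class. Here a point is moved within a compact set that the
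group has to meet. The method goes back to Erd\H os, Kunen and Mauldin
\cite{ekm} and Miller \cite{miller}, and we use the general form due to
Vidny\'anszky \cite{vid}. For a group, the code must be legible from
every element and not only from the generators. This issue was dealt
with by Kastermans \cite{kastermans} for cofinitary groups and by Wang
\cite{wang} for subfields of $\R$. Our digit coding is a simple relative
of those in \cite{richter} and \cite{wang}.

\medskip

In \S 2 we collect the topological and descriptive set-theoretic tools.
Theorem \ref{main} is proved in \S 3, where Theorem \ref{lie}(b) serves
as a first instance of the coding. In \S 4 we prove Theorem
\ref{lie}(a), and in \S 5 we show that the co-analytic case is
independent of ZFC.

\section{Preliminaries}

A \emph{continuum} is a non-empty compact connected set. It is
\emph{non-trivial} if it has more than one point. By the boundary
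bumping theorem, if $K$ is a non-trivial continuum in a Euclidean space,
$a\in K$, and $r>0$ is small enough, then $K$ has a subcontinuum which
contains $a$, lies in the closed $r$-ball about $a$, and meets the
boundary of that ball.

Analytic and co-analytic sets have the Baire property. So by Pettis'
theorem \cite[9.9]{kechris}, a non-meagre analytic or co-analytic
subgroup of a connected Lie group is the whole group.

In a given manifold, let $\I$ be the $\sigma$-ideal generated by the
compact zero-dimensional sets. Call a set $A$ \emph{thick} if there are
a non-empty Polish space $Z$ and a continuous $f:Z\to A$ such that
$\overline{f(W)}$ contains a non-trivial continuum for every non-empty
open $W\subseteq Z$. The closure is taken in the manifold. The next
lemma is the usual kernel argument for ideals generated by closed sets,
cf.\ \cite{solecki}.

\begin{lemma}\label{thick}
Every analytic set $A\notin\I$ is thick. In particular, an analytic set
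of positive topological dimension is thick, and so is a connected
analytic set with more than one point.
\end{lemma}

\begin{proof}
Let $f:\omega^\omega\to A$ be a continuous surjection, and let $O$ be
the union of the basic open sets whose image is in $\I$. Then
$f(O)\in\I$, so the closed set $Z=\omega^\omega\setminus O$ is
non-empty. If $U$ is open and meets $Z$ then $f(U\cap Z)\notin\I$, since
otherwise $f(U)\in\I$ and $U\subseteq O$. Hence the $\sigma$-compact set
$\overline{f(U\cap Z)}$ has a compact subset of positive dimension, and
this subset has a non-trivial component. The second assertion follows
because the non-empty members of $\I$ are zero-dimensional, by the
countable sum theorem \cite[\S 1.3]{engelking}.
\end{proof}

Part (b) of the following lemma is from \cite{bjj}. We include a proof,
since we also need (a).

\begin{lemma}\label{miranda}
Let $K_1,\dots,K_d$ be continua in Euclidean spaces, and let
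$a_i,b_i\in K_i$.

(a) Let $\varphi:\prod_iK_i\to\R^d$ be continuous, with
$\varphi_i(x)<0$ whenever $x_i=a_i$ and $\varphi_i(x)>0$ whenever
$x_i=b_i$. Then the range of $\varphi$ is a neighbourhood of $0$.

(b) If $K_i\subseteq\R^d$ for all $i$ and the vectors $b_i-a_i$ are
linearly independent, then $K_1+\dots+K_d$ has non-empty interior.
\end{lemma}

\begin{proof}
(a) By compactness the hypothesis also holds for $\varphi-w$ when
$w\in\R^d$ is small, so it suffices to find a zero of $\varphi$. Extend
$\varphi$ continuously to the product of the ambient spaces. Let $U_i$
be the open $\varepsilon$-neighbourhood of $K_i$. For small
$\varepsilon$ the sign conditions hold on $\prod_iU_i$. Each $U_i$ is
open and connected, so it contains a path from $a_i$ to $b_i$. The
Poincar\'e--Miranda theorem, applied to the product of these paths,
gives a zero of $\varphi$ in $\prod_iU_i$. As $\varepsilon\to0$, these
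zeros accumulate at a zero in $\prod_iK_i$.

(b) We may assume that $a_i=0$, that $b_i$ is the standard basis vector
$e_i$, and that $K_i\subseteq[-R,R]^d$. Fix an integer $m>dR$. The set
$K_i'=\bigcup_{|j|\le m}(K_i+je_i)$ is a continuum containing
$\pm me_i$, and (a) applies to the sum map with these pairs of points.
So $\sum_iK_i'$ has interior. It is a finite union of translates of the
compact set $\sum_iK_i$, which therefore has interior too.
\end{proof}

We turn to the tools for the constructions. Let $\pi:\R^2\to\R$ be the
first projection, and let $\K$ be the Polish space of non-empty compact
subsets of $\R^2$, with its usual recursive presentation. Fix a
recursive enumeration of the \emph{rational intervals} $[p,q]$, where
$p<q$ are rational. Put
$$
\K^*=\{K\in\K:\pi(K)\text{ has non-empty interior}\}.
$$
For $K\in\K^*$, let $I(K)$ be the first rational interval contained in
$\pi(K)$. For $x\in\pi(K)$, let $\low(K,x)$ be the lowest point of $K$
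with first coordinate $x$. The set $\K^*$ and both of these functions
are arithmetical.

\begin{lemma}\label{separate}
Suppose $H\subseteq\R^2$ meets every member of $\K^*$. Then $H$ is
dense, and if $U,U'$ are disjoint open sets covering $H$, then
$\pi(U)\cap\pi(U')=\emptyset$.
\end{lemma}

\begin{proof}
Closed discs belong to $\K^*$, so $H$ is dense. The closed set
$S=\R^2\setminus(U\cup U')$ contains no member of $\K^*$, so $\pi(S)$ is
meagre. A vertical line meeting both $U$ and $U'$ must meet $S$. Thus
the open set $\pi(U)\cap\pi(U')$ is meagre, and hence empty.
\end{proof}

Finally we need two facts from effective descriptive set theory. The
first is that $\Pi^1_1$ is closed under the quantifier
$(\exists t\in\Delta^1_1(u))$, see \cite[4D.3]{moschovakis}. The second
is \cite[Theorem 3.4]{vid}. It is stated there for $\omega^\omega$, and
transfers to the spaces below by $\Delta^1_1$ isomorphisms.

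\begin{theorem}[Vidny\'anszky]\label{selection}
Assume $V=L$. Let $M$ and $P$ be perfect recursively presented Polish
spaces, and let $F\subseteq M^{\le\omega}\times P\times M$ be $\Pi^1_1$.
Suppose that for all $s\in M^{\le\omega}$, $p\in P$ and $w\in2^\omega$
there is $b\in M$ with $F(s,p,b)$ and $w\in\Delta^1_1(b)$. Then there
are a $\Pi^1_1$ set $X=\{b_\alpha:\alpha<\omega_1\}$, an enumeration
$P=\{p_\alpha:\alpha<\omega_1\}$, and enumerations
$s_\alpha\in M^{\le\omega}$ of $\{b_\beta:\beta<\alpha\}$, such that
$F(s_\alpha,p_\alpha,b_\alpha)$ holds for all $\alpha<\omega_1$.
\end{theorem}

\section{Proof of the main theorem}

We begin with part (a), which is a consequence of a statement about
sumsets. Write $A^{+d}$ for the sum of $d$ copies of $A$, with
$A^{+0}=\{0\}$.

\begin{lemma}\label{directions}
Let $A\subseteq\R^n$ be thick. Then there is a linear subspace $E$ of
dimension $d\ge1$ such that, for every $B\subseteq\R^n$, if $B+A^{+d}$
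is meagre then $B+E$ is meagre.
\end{lemma}

\begin{proof}
Let $f:Z\to A$ witness thickness. For non-empty open $W\subseteq Z$, let
$E(W)$ be the linear span of the vectors $b-a$ such that $a$ and $b$ lie
in a common continuum contained in $\overline{f(W)}$. Then
$E(W)\ne\{0\}$, and $W'\subseteq W$ implies $E(W')\subseteq E(W)$.
Replace $Z$ by an open set $W$ for which $\dim E(W)$ is least. Now all
the spaces $E(W)$ are equal to a single space $E$, of dimension $d\ge1$.

We claim that for any non-empty open $W_1,\dots,W_d\subseteq Z$, the set
$$
C(\vec W)=\overline{f(W_1)}+\dots+\overline{f(W_d)}
$$
contains a non-empty relatively open subset of a coset of $E$. Since
$E(W_i)=E$, we can successively choose continua
$K_i\subseteq\overline{f(W_i)}$ and points $a_i,b_i\in K_i$ such that
$b_i-a_i$ is not in the span of the earlier differences. Each $K_i-a_i$
lies in $E$. So the claim follows from Lemma \ref{miranda}(b), applied
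in $E$.

Now suppose $B+A^{+d}\subseteq\bigcup_kF_k$, where the $F_k$ are closed
and nowhere dense. For $b\in B$, the closed sets
$$
\{(z_1,\dots,z_d)\in Z^d: b+f(z_1)+\dots+f(z_d)\in F_k\}
$$
cover $Z^d$. By the Baire category theorem one of them contains a
product $W_1\times\dots\times W_d$ of non-empty sets from a fixed
countable base. As $F_k$ is closed, we get $b+C(\vec W)\subseteq F_k$.
Thus $B$ is the union of the countably many sets
$$
B_{k,\vec W}=\{b\in B: b+C(\vec W)\subseteq F_k\}.
$$
Let $D$ be a countable dense subset of $E$. By the claim, $C(\vec W)+D$
contains a coset $c+E$. So $B_{k,\vec W}+c+E$ is contained in the meagre
set $F_k+D$. It follows that $B+E$ is meagre.
\end{proof}

\begin{prop}\label{sums}
Let $A\subseteq\R^n$, and suppose that the image of $A$ in $\R^n/E$ is
thick for every linear subspace $E\ne\R^n$. Then $A^{+n}$ is non-meagre.
In particular this holds if $A$ is connected, analytic and not contained
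in an affine hyperplane.
\end{prop}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. If $n\ge1$ then
$A$ is thick, so Lemma \ref{directions} provides $E$ and $d$. The image
of $A$ in $\R^n/E$ again satisfies the hypothesis. Hence $B=A^{+(n-d)}$
has non-meagre image in $\R^n/E$. By the Kuratowski--Ulam theorem $B+E$
is non-meagre, and therefore so is $B+A^{+d}=A^{+n}$.

For the last assertion, the images in question are connected analytic
sets with more than one point, and Lemma \ref{thick} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $G$ be a connected analytic subgroup of $\R^n$. Passing to its
linear span, we may assume that it spans $\R^n$. Then $G=G^{+n}$ is
non-meagre by Proposition \ref{sums}, and so $G=\R^n$.
\end{proof}

Before proving part (b) we carry out the construction in the torus.
It shows the coding at work with no transfinite induction.

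\begin{proof}[Proof of Theorem \ref{lie}(b)]
Write $\T^2=\R^2/\Gamma$, where $\Gamma=\Z(1,0)+\Z(\sqrt2,1)$. Note that
$\pi$ is injective on $\Gamma$ and that $\pi(\Gamma)$ is dense in $\R$.
By Mycielski's theorem \cite[19.1]{kechris} there is a Cantor set
$C\subseteq\R$ which is linearly independent over $\Q$ modulo
$\Lambda=\Q+\Q\sqrt2$. Fix a Borel injection $c:\K^*\to C$. For
$K\in\K^*$, let $q(K)$ be the first rational $q$, in a fixed
enumeration, such that $c(K)+q\in I(K)$. Put
$$
v(K)=\low(K,c(K)+q(K)).
$$
So $v(K)$ is a point of $K$ whose first coordinate codes $K$. Let $H$ be
the group generated by $\Gamma$ and all the points $v(K)$.

Each $u\in H$ can be written as
$$
u=\gamma+n_1v(K_1)+\dots+n_mv(K_m),
$$
with $\gamma\in\Gamma$, $m\ge0$, $n_i\in\Z\setminus\{0\}$ and
$c(K_1)<\dots<c(K_m)$. Then $\pi(u)$ is congruent to $\sum_in_ic(K_i)$
modulo $\Lambda$. Hence $\pi(u)$ determines $m$, the $n_i$ and the
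$K_i$, and then also $\gamma$. Thus $H$ is an injective Borel image of a
standard Borel space, so it is Borel \cite[15.1]{kechris}. Moreover
$\pi$ is injective on $H$.

The group $\pi(H)$ omits $x/2$ for $x\in C$, so it contains no interval.
Therefore $H$ has no connected subset with more than one point. A
non-trivial continuum in the Borel group $G=H/\Gamma$ would have
arbitrarily small non-trivial subcontinua, and these would lift to $H$.
So $G$ contains no such continuum.

By Lemma \ref{separate}, $G$ is dense. If it were disconnected, it would
be covered by two disjoint non-empty open subsets of $\T^2$. Their
preimages $U,U'\subseteq\R^2$ are $\Gamma$-invariant, so $\pi(U)$ and
$\pi(U')$ are dense open sets. This contradicts Lemma \ref{separate}.
\end{proof}

\noindent\emph{Coding a real into a new generator.} A dense connected
subgroup of the plane must also meet every vertical line. We will add
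generators one at a time, and we need a code that survives addition of
the elements already present.

\begin{codinglemma}\label{coding}
There is a $\Delta^1_1$ function $\kappa$ which assigns to
$z\in2^\omega$, $\vec y\in\R^\omega$ and a rational interval $I$ a point
$x=\kappa(z,\vec y,I)\in I$ such that, for all $q\in\Q\setminus\{0\}$
and $j\in\omega$,
$$
qx+y_j\ne0\quad\text{and}\quad z\in\Delta^1_1(qx+y_j).
$$
\end{codinglemma}

\begin{proof}
Let $(q_i,j_i)_{i\in\omega}$ enumerate $(\Q\setminus\{0\})\times\omega$
recursively, and put $\lambda_i(x)=q_ix+y_{j_i}$. Fix a recursive
bijection $\langle\cdot,\cdot\rangle:\omega^2\to\omega$. For $k\ge1$ let
$$
N_k=8^k(k!)^2,\qquad \ell_k=\frac1{4kN_k},
$$
and let $J_0=(0,\frac12)$ and $J_1=(\frac12,1)$.

Let $k_0\ge1$ be least such that $\ell_{k_0}\le|I|$. We define nested
rational intervals $I_k$ of length $\ell_k$ for $k\ge k_0$, starting
with the leftmost such subinterval of $I$. Let $k=\langle
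i,m\rangle>k_0$. If $1/k\le|q_i|\le k$, let $I_k$ be the first rational
subinterval of $I_{k-1}$ of length $\ell_k$ all of whose points satisfy
\begin{equation}\label{digit}
N_k\lambda_i(x)\in J_{z(m)}+\Z.
\end{equation}
Such an interval exists. Indeed, the solutions of \eqref{digit} form
open intervals of length $p/2$ repeating with period $p=1/(N_k|q_i|)$,
and
$$
\frac p2\ge\frac1{2kN_k}>\ell_k,\qquad
2p\le\frac{2k}{N_k}=\frac1{4kN_{k-1}}\le\ell_{k-1}.
$$
If $|q_i|\notin[1/k,k]$, let $I_k$ be the leftmost subinterval of
$I_{k-1}$ of length $\ell_k$.

Let $x$ be the point common to all $I_k$. The sequence $(I_k)$ is
uniformly recursive in a fixed finite jump of the data, so $\kappa$ is
$\Delta^1_1$. For each $i$, \eqref{digit} holds with $k=\langle
i,m\rangle$ for all but finitely many $m$. Hence $\lambda_i(x)\ne0$, and
$z$ is arithmetical in $\lambda_i(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
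Assume $V=L$, and let $M=2^\omega\times\R^2$. For $s\in M^{\le\omega}$,
let $G_s\subseteq\R^2$ be the $\Q$-linear span of the second components
of the entries of $s$. Let $\vec y(s)\in\R^\omega$ list both coordinates
of all elements of $G_s$, in such a way that $s\mapsto\vec y(s)$ is
$\Delta^1_1$. For $K\in\K$ and $z\in2^\omega$ define
$$
\Psi(s,K,z)=
\begin{cases}
\low\bigl(K,\kappa(z,\vec y(s),I(K))\bigr)&\text{if }K\in\K^*,\\
\bigl(a,\kappa(z,\vec y(s),[0,1])\bigr)
 &\text{if }K=\{(a,0)\},\ a\notin\pi(G_s),\\
(0,0)&\text{otherwise.}
\end{cases}
$$
This function is $\Delta^1_1$, so the relation
$$
F(s,K,(z,v))\iff (s,K)\in\Delta^1_1(z)\ \wedge\ v=\Psi(s,K,z)
$$
is $\Pi^1_1$. Given $s$ and $K$, any $z$ of sufficiently high degree can
be used, so Theorem \ref{selection} applies with $P=\K$. Let
$X=\{(z_\alpha,v_\alpha):\alpha<\omega_1\}$, $K_\alpha$ and $s_\alpha$
be as it provides. Put $G_\alpha=G_{s_\alpha}$, which is the $\Q$-span
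of $\{v_\beta:\beta<\alpha\}$, and let
$G=\bigcup_{\alpha<\omega_1}G_\alpha$.

If $v_\alpha$ comes from one of the first two cases, then
$\pi(v_\alpha)\notin\pi(G_\alpha)$. In the first case this is the
inequality in the Coding Lemma, and in the second it is part of the
definition. By induction $\pi$ is injective on $G$. The second case
ensures that $\pi(G)=\R$, so $G$ is the graph of an additive function.
The first case ensures that $G$ meets every member of $\K^*$, so $G$ is
dense and the function is discontinuous.

Suppose $U$ and $U'$ were disjoint non-empty open sets covering $G$. By
Lemma \ref{separate}, $\pi(U)$ and $\pi(U')$ would be disjoint non-empty
open sets covering $\pi(G)=\R$. So $G$ is connected.

It remains to show that $G$ is $\Pi^1_1$. For this it is enough to prove
$$
u\in G\iff(\exists t\in\Delta^1_1(u))\,
[\,t\in X^{<\omega}\wedge u\in G_t\,].
$$
The implication from right to left is clear, and for $u=0$ the empty
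sequence is a witness. Let $u\in G\setminus\{0\}$, and take $\alpha$
with $u\in G_{\alpha+1}\setminus G_\alpha$. Then $u=qv_\alpha+w$ with
$q\in\Q\setminus\{0\}$ and $w\in G_\alpha$, and $v_\alpha$ comes from
one of the first two cases. So one coordinate of $u$ has the form
$$
q\,\kappa(z_\alpha,\vec y(s_\alpha),I)+y,
$$
where $y$ occurs in $\vec y(s_\alpha)$. The Coding Lemma gives
$z_\alpha\in\Delta^1_1(u)$. By the definition of $F$, it follows that
$s_\alpha$, $K_\alpha$ and $v_\alpha$ are in $\Delta^1_1(u)$. Now let
$t$ consist of $(z_\alpha,v_\alpha)$ together with finitely many entries
of $s_\alpha$ whose second components have $w$ in their $\Q$-span.
\end{proof}

\section{Lie groups}

We will derive Theorem \ref{lie}(a) from the following result.

\begin{theorem}\label{dense}
Let $\GG$ be a connected Lie group with no proper dense path-connected
subgroup. Then $\GG$ has no proper dense connected analytic subgroup.
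\end{theorem}

We treat simple groups first. Here conjugation supplies the independent
directions. The translates used in Lemma \ref{miranda}(b) are replaced
by a chain of many short continua that point in almost the same
direction.

\begin{lemma}\label{simple}
Let $\GG$ be a connected Lie group whose Lie algebra $\g$ is simple.
Then every dense thick subgroup $G$ of $\GG$ is non-meagre.
\end{lemma}

\begin{proof}
Let $d=\dim\g$ and fix a Euclidean norm on $\g$. By density there is a
finite $S\subseteq G$ such that $\Ad(S)$ and $\Ad(\GG)$ have the same
linear span. For $u\in\g\setminus\{0\}$ the span of $\Ad(S)u$ is then a
non-zero ideal, so it equals $\g$. By compactness of the unit sphere
there is a constant $C$ with the following property. For each unit
vector $u$ there are $s_1,\dots,s_d\in S$ and a linear isomorphism
$T:\g\to\R^d$ such that
\begin{equation}\label{frame}
T\Ad(s_i)u=e_i,\qquad\|T\|\le C,\qquad\|T\Ad(s_i)\|\le C
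\qquad(1\le i\le d).
\end{equation}
Fix an integer $m>2(2d+1)C$. Then fix $n$ so large that among any $n$
unit vectors there are $dm$ lying within $1/m$ of a single unit vector.

Let $\log$ be the inverse of $\exp$ on a small open neighbourhood $O$ of
the identity. For $g\in S^n$ and $\xi\in\g^n$ near $0$, put
$$
\Phi_g(\xi)=\log\bigl(g_1\exp(\xi_1)g_1^{-1}\cdots
g_n\exp(\xi_n)g_n^{-1}\bigr).
$$
The derivative of $\Phi_g$ at $0$ is $\xi\mapsto\sum_j\Ad(g_j)\xi_j$. So
there is an open ball $B\subseteq\log(O)$ about $0$ such that each
$\Phi_g$ is defined on $B^n$ and
\begin{equation}\label{linear}
\Bigl|\Phi_g(\xi)-\Phi_g(\eta)-\sum_j\Ad(g_j)(\xi_j-\eta_j)\Bigr|
\le\max_j|\xi_j-\eta_j|\qquad(\xi,\eta\in B^n).
\end{equation}

Let $A=\log(G\cap O)$. Take a witness to the thickness of $G$, translate
it by an element of $G$ so that the identity is in its range, shrink its
domain, and compose with $\log$. This gives a witness $f:Z\to A$ to the
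thickness of $A$ with $\overline{f(Z)}\subseteq B$.

Suppose $G$ is meagre, and cover $A$ by an increasing sequence of closed
nowhere dense sets $F_k\subseteq\g$. Each of the finitely many maps
$\Phi_g$ sends $f(Z)^n$ into $A$. By the Baire category theorem in
$Z^n$, and continuity, there are $k$ and non-empty open sets
$W_1,\dots,W_n\subseteq Z$ such that
\begin{equation}\label{trapped}
\Phi_g\bigl(\overline{f(W_1)}\times\dots\times\overline{f(W_n)}\bigr)
\subseteq F_k\qquad\text{for all }g\in S^n.
\end{equation}

For a small $r>0$, boundary bumping gives continua
$K_j\subseteq\overline{f(W_j)}$ and points $a_j,b_j\in K_j$ such that
$|b_j-a_j|=r$ and $K_j$ lies in the closed $r$-ball about $a_j$. Choose
a unit vector $u$ and disjoint $m$-element sets
$P_1,\dots,P_d\subseteq\{1,\dots,n\}$ such that
$$
|r^{-1}(b_j-a_j)-u|\le1/m\qquad\text{for all }j\in P_1\cup\dots\cup P_d.
$$
Take $s_i$ and $T$ as in \eqref{frame}, and choose $g\in S^n$ with
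$g_j=s_i$ for $j\in P_i$.

Let $Y_i\subseteq\prod_{j\in P_i}K_j$ consist of the tuples for which
there is $l\in P_i$ such that $\xi_j=b_j$ for $j<l$ and $\xi_j=a_j$ for
$j>l$. This set is a union of $m$ continua, each meeting the next. So it
is a continuum, and it contains $(a_j)_{j\in P_i}$ and $(b_j)_{j\in
P_i}$. For each point of $Y_i$ there is $t_i\in[0,m]$ such that
$$
\Bigl|r^{-1}\sum_{j\in P_i}(\xi_j-a_j)-t_iu\Bigr|\le2,
$$
and at the two points just named we can take $t_i=0$ and $t_i=m$
respectively.

Regard $\prod_iY_i$ as a subset of $\prod_jK_j$ by putting $\xi_j=a_j$
in the unused coordinates. By \eqref{frame} and \eqref{linear}, on this
set we have
$$
\bigl|r^{-1}T(\Phi_g(\xi)-\Phi_g(a))-(t_1,\dots,t_d)\bigr|
\le(2d+1)C<m/2.
$$
Thus Lemma \ref{miranda}(a) applies to the map
$$
\xi\mapsto r^{-1}T(\Phi_g(\xi)-\Phi_g(a))-(m/2,\dots,m/2).
$$
So $\Phi_g(\prod_iY_i)$ has non-empty interior, contradicting
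\eqref{trapped}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dense}]
We use induction on $\dim\GG$, which we may assume is positive. Let $G$
be a dense connected analytic subgroup. If $N$ is a closed connected
normal subgroup of $\GG$, then the preimage of a proper dense
path-connected subgroup of $\GG/N$ is proper, dense and path-connected.
So $\GG/N$ satisfies the hypothesis of the theorem, and by induction
\begin{equation}\label{onto}
GN=\GG\quad\text{for every non-trivial closed connected normal }N.
\end{equation}

If $\g$ is simple, then $G=\GG$ by Lemmas \ref{thick} and \ref{simple}.

Suppose next that $\GG=\R^n/\Gamma$ is abelian, with $\Gamma$ discrete.
A factor $\T^2$ would give a proper dense path-connected subgroup, so
$\Gamma$ is cyclic. The preimage $\tilde G\subseteq\R^n$ of $G$ is
locally homeomorphic to $G$. So it has positive dimension and is thick.
Let $E$ be given by Lemma \ref{directions} for $A=\tilde G$. As $\Gamma$
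is cyclic, $E+\Gamma$ is closed, and \eqref{onto} gives
$\tilde G+E=\R^n$. Taking $B=\tilde G$ in that lemma, we see that
$\tilde G$ is non-meagre. Hence $G=\GG$.

From now on assume that $\g$ is neither simple nor abelian. The
commutator subgroup $\GG'$ is the integral subgroup with Lie algebra
$[\g,\g]\ne0$, and we first check that it is closed. Let $\mathfrak c$
be a linear complement in $\g$ to the Lie algebra of $\overline{\GG'}$.
Then $[\g,\g]+\mathfrak c$ is an ideal whose integral subgroup is dense.
So this ideal is $\g$, and $\GG'$ and $\overline{\GG'}$ have the same
Lie algebra. Thus $\GG'$ is closed, and by \eqref{onto} it now suffices
to prove that $\GG'\subseteq G$.

There are non-zero ideals $\mathfrak n,\mathfrak m$ of $\g$ with
$[\mathfrak n,\mathfrak m]=0$. If $\g$ is semisimple, take two different
simple ideals. Otherwise take the same non-zero abelian ideal twice. Let
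$N$ and $M$ be the closures of the corresponding integral subgroups. The
group $A=G\cap N$ is normalized by $G$ and centralized by $M$, so it is
normal in $GM=\GG$. Hence $H=[\GG,A]$ is a normal subgroup of $\GG$
contained in $G$. It is path-connected, since it is generated by the
path-connected sets $\{[x,a]:x\in\GG\}$, $a\in A$, each of which
contains the identity.

\emph{Case 1: $H$ is non-trivial.} By Yamabe's theorem $H$ is the
integral subgroup of an ideal $\mathfrak h$. For $h\in H$ the map
$\Ad(h)$ induces the identity on $\g/\mathfrak h$, and by continuity the
same holds for $h\in\overline H$. Fix such an $h$ and lift conjugation
by $h$ to the universal cover of $\GG$. There the integral subgroup of
$\mathfrak h$ is closed, and the induced automorphism of the quotient is
the identity, because its derivative is. Hence $hxh^{-1}\in xH$ for all
$x\in\GG$. So $\overline H/H$ is central in the abstract group $\GG/H$.
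Since $G\overline H=\GG$ by \eqref{onto}, we get
$\GG'\subseteq[G,G]H\subseteq G$.

\emph{Case 2: $H$ is trivial.} Then $\overline A\subseteq N$ is central
in $\GG$. As $GN=\GG$ and $G\cap N=A$, the formula
$$
\sigma(gN)=g\overline A\qquad(g\in G)
$$
defines a homomorphism $\sigma:\GG/N\to\GG/\overline A$. Its graph is a
continuous image of $G$, hence analytic. So $\sigma$ is Borel, and
therefore continuous \cite[14.12, 9.10]{kechris}. Let
$\rho:\GG/\overline A\to\GG/N$ be the quotient map. Then
$\sigma\circ\rho$ is the identity on the dense image of $G$, and so
everywhere. Thus $\rho$ is injective, that is, $N=\overline A$. So $N$
is central, and $GN=\GG$ gives $\GG'=[G,G]\subseteq G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lie}(a)]
A one-parameter subgroup of a Lie group is either closed or dense in a
torus of dimension at least two. So all one-parameter subgroups of $\GG$
are closed. By a theorem of Malcev \cite{malcev} (see also \cite[Ch.
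XVI]{hochschild}), an integral subgroup which contains the closure of
each of its one-parameter subgroups is closed. Hence all path-connected
subgroups of $\GG$ are closed. If $G$ is a connected analytic subgroup,
Theorem \ref{dense} therefore applies to the Lie group $\overline G$,
and gives $G=\overline G$.
\end{proof}

\section{Final remarks}

We close by showing that Theorem \ref{main}(b) cannot be proved in ZFC.
The hypothesis below says that $\R$ is not a union of $\aleph_1$ meagre
sets. It holds, for example, under Martin's axiom with
$2^{\aleph_0}>\aleph_1$, and it implies that in a Polish space any
$\aleph_1$ dense open sets have dense intersection.

\begin{prop}\label{cov}
If $\operatorname{cov}(\mathcal M)>\aleph_1$, then every connected
co-analytic subgroup of $\R^n$ is a linear subspace.
\end{prop}

\begin{proof}
We first show that a connected $\mathbf\Sigma^1_2$ set $A\subseteq\R^k$
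containing two distinct points $a,b$ is thick. By Sierpi\'nski's theorem
$A$ is a union of $\aleph_1$ Borel sets. If one of them is not in $\I$,
we are done by Lemma \ref{thick}. Otherwise $A$ is covered by compact
zero-dimensional sets $C_\alpha$, $\alpha<\omega_1$.

Consider the Polish space of continuous functions $\varphi:\R^k\to\R$,
with locally uniform convergence. The functions with no zero on
$C_\alpha$ form an open set. This set is dense: on $C_\alpha$ any
$\varphi$ can be uniformly approximated by a locally constant function
without zeros, and the difference extends to $\R^k$ with the same bound.
So there is a $\varphi$ with $\varphi(a)<0<\varphi(b)$ which has no zero
on any $C_\alpha$. This contradicts the connectedness of $A$.

Now let $G$ be a connected co-analytic subgroup, which we may assume
spans $\R^n$. Its image in each non-zero linear quotient of $\R^n$ is a
connected $\mathbf\Sigma^1_2$ set with more than one point, and so is
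thick. By Proposition \ref{sums}, $G$ is non-meagre, and hence $G=\R^n$.
\end{proof}

Thus the statement that every connected co-analytic subgroup of the
plane is a linear subspace is independent of ZFC. Our construction
handles the compact sets one at a time in $\omega_1$ steps, so it does
not answer the following.

\begin{question}
Is it consistent with $2^{\aleph_0}>\aleph_1$ that the plane has a
proper dense connected co-analytic subgroup?
\end{question}

\end{document}
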